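\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Ops}{\mathsf{Ops}}

\begin{document}
\title{Sharp discretisation rates for quantum feedback networks and their near-optimal simulation on a quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouten and Gough proved that qubit discretisations of an $SLH$-network with commensurate line lengths converge strongly. For bounded coefficients and vacuum input we obtain the rate and remove the commensurability assumption. At mesh $h$ and time $T$, the error in the joint state of system and field is $O(\sqrt h)$, with a constant polynomial in $T$. For commensurate lines it is $O(T^2\sqrt h)$, and this is attained. We then compress the discretised network into a circuit whose size is polylogarithmic in the inverse error $1/\eps$. For arbitrary line lengths, $O(T^3\log^2(T/\eps))$ calls to the coefficients suffice, and for commensurate lines the gate count is also cubic up to logarithms. Order $T^3$ calls are necessary, already for one qubit in one loop.
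\end{abstract}

\section{Introduction}

A Hudson-Parthasarathy equation \cite{HuP84} describes a quantum system that exchanges photons with a number of field channels. It is specified by a scattering matrix $S$, a vector $L$ of coupling operators and a Hamiltonian $H$. Each channel has an input and an output \cite{GC85}. Leading outputs back to inputs through lines of finite length produces a quantum feedback network, or $SLH$-network \cite{GoJ09}. A photon in such a network can meet the system many times, so the system is no longer Markovian.

Bouten and Gough \cite{BG26} defined the network evolution by alternating the Hudson-Parthasarathy cocycle with a braid map, which carries outputs to inputs. They replaced each channel by a string of qubits. Building on \cite{BvH08} (see also \cite{AtP06}), they proved that the discrete network converges strongly, uniformly on compact time intervals, when all line lengths are multiples of one number. Bouten \cite{Bou26} extended the argument to general sequences of cocycles with a fixed set of connections. These theorems give no rate, and so they do not bound the size of the quantum computer that is needed.

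Much is known about that cost when there is no feedback. Cleve and Wang \cite{CW17} simulate Lindblad equations at a cost nearly linear in the time $T$ and polylogarithmic in the inverse error $1/\eps$. The optimal number of oracle calls was found in \cite{WY26,CGWZ26,Kit26}, and Trivedi, Yu and Malz \cite{TYM26} obtained near-optimal circuits on lattices. For Gaussian baths with memory, Trivedi \cite{Tri22} proved a cost polynomial in $T$ and $1/\eps$ for a class of kernels that includes time delays. See \cite{YLCT25,CC26} for other classes of kernels. These baths couple linearly to the system, whereas scattering is quadratic in the field. We know of no earlier error or cost bound that allows system-dependent scattering inside a loop.

This paper has three results. Theorem \ref{thm rate} bounds the error of the Bouten-Gough discretisation with mesh $h$ by $\sqrt h$ times a polynomial in $T$, for arbitrary real line lengths. In the commensurate setting of \cite{BG26} the bound is $CT^2\sqrt h$, which is sharp in both variables. Running that discretisation step by step therefore takes order $T^5/\eps^2$ steps in the worst case. Theorem \ref{thm circuit} reduces this to $T^3$ times a power of $\log(T/\eps)$. Theorem \ref{thm lower} shows that the exponent $3$ is optimal in the oracle model. The reason for this exponent is that a lossless loop can collect order $T^2$ photons, each of which scatters order $T$ times.

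Several tools are borrowed. Storing photons as sorted lists of times, and block-encoding the evolution on such lists, is done for $S=1$ without connections in \cite{TYM26}, after a related compression in \cite{CW17}. Bounding annihilation operators by repeated use of the input-output relation appears in \cite{TR24,TYM26}. We also use linear combinations of unitaries \cite{BCCKS15}, the hybrid argument \cite{BBBV97}, and the transducer idea of \cite{BJY24}, which underlies \cite{WY26,CGWZ26}.

Our hypotheses are narrower than those of \cite{BG26} in two respects. The coefficients are bounded, and the input is the vacuum or a constant laser (Remark \ref{rem laser}). Some restriction on the input is needed for any rate, because an incoming photon may oscillate on a scale finer than the mesh.

Sections \ref{sec calculus} and \ref{sec networks} set up the calculus and the networks, and bound the photon statistics. Section \ref{sec convergence} states the convergence theorem, and Section \ref{sec computer} states the results on circuits. Section \ref{sec examples} gives examples, including those that prove both lower bounds. Sections \ref{sec proof rate} and \ref{sec proof circuit} prove Theorems \ref{thm rate} and \ref{thm circuit}.

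\section{The quantum stochastic calculus}\label{sec calculus}

Let $\cF_I$ be the symmetric Fock space over $L^2(I;\mathbb C^m)$ and put $\cF=\cF_{\mathbb R}$. We write $\Omega$ for the vacuum, $e(f)$ for exponential vectors and $\Gamma(b)$ for second quantisation. The coordinate of a photon is the time at which it meets the system. The operator $N_A$ counts the photons, in all channels, with coordinate in $A$, and $N=N_{\mathbb R}$.

An $SLH$-triple on a separable Hilbert space $\cH$ consists of a unitary $S$ on $\mathbb C^m\otimes\cH$, a bounded $L:\cH\to\mathbb C^m\otimes\cH$ and a bounded self-adjoint $H$. Fix $\kappa\ge1$ with $\|L\|\le\kappa$ and $\|H\|\le\kappa^2$, and put $G=-iH-\frac12L^*L$. The equation
\[
dU_t=\Big\{\sum_{i,j}(S_{ij}-\delta_{ij})d\Lambda^{ij}_t+\sum_iL_i\,dA^{i*}_t-\sum_{i,j}L_i^*S_{ij}\,dA^j_t+G\,dt\Big\}U_t,\qquad U_0=1,
\]
has a unique adapted solution, which is unitary \cite{HuP84,Par92}. For $I=[t_0,t_1)$ the unitary $U_I=U_{t_1}U_{t_0}^*$ acts on $\cH\otimes\cF_I$, and
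\begin{equation}\label{eq ode}\begin{split}
&\langle u\otimes e(g),U_I\,v\otimes e(f)\rangle=e^{\langle g,f\rangle}\langle u,Y_{t_1}v\rangle,\qquad Y_{t_0}=1,\\
&\frac{dY_x}{dx}=\big(G+g(x)^*L-L^*Sf(x)+g(x)^*(S-1)f(x)\big)Y_x .
\end{split}\end{equation}

For a vector $\chi$ with $n$-photon components $\chi_n$, and $\bx=(x_1,\dots,x_k)$, define
\[
(a(\bx)\chi)_n=\sqrt{(n+k)!/n!}\;\chi_{n+k}(\bx,\cdot).
\]
For $\chi\in\mathrm{Dom}(N^{k/2})$ this is a square integrable function of $\bx$ with values in $(\mathbb C^m)^{\otimes k}\otimes\cH\otimes\cF$, and
\begin{equation}\label{eq factorial}
\int_{A^k}\|a(\bx)\chi\|^2d\bx=\langle\chi,N_A(N_A-1)\cdots(N_A-k+1)\chi\rangle .
\end{equation}

Let $J\subset\{i:x_i\in I\}$. Cut $I$ at the points $x_i\in I$ and factorise $U_I$ accordingly. At the cut $x_i$ insert $L$ if $i\in J$ and $S$ otherwise, acting on $\cH$ and the $i$th copy of $\mathbb C^m$. Call the result $U_I^J(\bx)$. Its norm is at most $\kappa^{|J|}$. The next lemma is a form of the input-output relation \cite{GC85}.

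\begin{lemma}\label{lem io}
$U_I$ preserves $\mathrm{Dom}(N^{k/2})$. On this domain, for almost every $\bx$,
\begin{equation}\label{eq io}
a(\bx)U_I\chi=\sum_{J\subset\{i:\,x_i\in I\}}U_I^J(\bx)\,a(\bx_{J^c})\chi .
\end{equation}
\end{lemma}
\begin{proof}
Take $\chi=v\otimes e(f)$. Applying $a(x)$ to $U_I\chi$ amounts to differentiating the matrix element in \eqref{eq ode} with respect to $\overline{g(x)}$. The exponential contributes $f(x)$. If $x\in I$, Duhamel's formula also inserts $L+(S-1)f(x)$ into $Y$ at time $x$, so the total insertion is $L+Sf(x)$. The generator is affine in $\bar g$, so further derivatives only produce further insertions. This gives \eqref{eq io}. The $L^2$-norm of its right side is at most a constant times $\|(N+1)^{k/2}\chi\|$. The map $\chi\mapsto a(\cdot)\chi$ is closed, and the exponential domain is a core for $N^{k/2}$, so the identity extends.
\end{proof}

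\section{$SLH$-networks}\label{sec networks}

We use the definition of \cite{BG26}, with all components combined into one triple. A connection $(r,s,\xi)$ leads output $s$ to input $r$ through a line of length $\xi>0$. In the set $\mathcal C$ of connections, each input and each output occurs at most once. Put $d=|\mathcal C|\ge1$, and let $\nu\le d$ be the dimension of the rational span of the line lengths. The lengths are \emph{commensurate}, that is, integer multiples of some $\tau>0$, exactly when $\nu=1$.

A \emph{site} is a pair (channel, coordinate). A \emph{round} is an interval $I=[t_0,t_1)\subset[0,\infty)$ of length at most the shortest line length $\xi_{\min}$.

\begin{definition}
For a round $I$, let $b_I$ exchange the sites $(s,x)$ and $(r,x+\xi)$ for all $x\in I$ and $(r,s,\xi)\in\mathcal C$. The braid map is $B_I=\Gamma(b_I)$. If $[0,t)$ is cut into consecutive rounds $J_1,\dots,J_n$, the network evolution is
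\[
\mathcal U_t=B_{J_n}U_{J_n}\cdots B_{J_1}U_{J_1}.
\]
\end{definition}

The cutting is immaterial, since within a round the braid of an earlier part commutes with the interaction of a later part. Fix a unit vector $v\in\cH$ and a horizon $T\ge1$, and put $\psi_t=\mathcal U_t(v\otimes\Omega)$. By a \emph{network state} we mean $\psi_t$ with $t\le T$, or $U_I\psi_{t_0}$ for a round $I=[t_0,t_1)$ with $t_1\le T$.

Constants $C$ and $O(\cdot)$ may depend on $m$, $\kappa$, $\mathcal C$ and the number $c_0$ of Definition \ref{def consistent}. They do not otherwise depend on the triple, nor on $\cH$, $v$, $T$, $h$ or $\eps$.

\begin{remark}\label{rem laser}
A laser of constant amplitude $\alpha\in\mathbb C^m$ on the unconnected inputs is included. By the series product \cite{GoJ09b}, it amounts to vacuum input for the triple $(S,\,L+S\alpha,\,H+\mathrm{Im}(L^*S\alpha))$.
\end{remark}

By induction over rounds, $\psi_t$ has no photons at negative coordinates. At coordinates $x\ge t$ it has photons only at sites $(r,x)$ with $(r,s,\xi)\in\mathcal C$ and $x<t+\xi$. Thus the target sites $(r,x+\xi)$, $x\in I$, are empty when $B_I$ acts, and \emph{the braid only moves photons forward}.

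Call $A\subset[0,\infty)$ \emph{hereditary} if $x\ge0$ and $x+\xi\in A$ imply $x\in A$, for every line length $\xi$. A braid never moves a photon into such a set from outside. Let $\Sigma$ be the set of sums of line lengths, with repetitions and including $0$, that are at most $T+\xi_{\max}$. Each length is an integer combination of $\nu$ fixed numbers, so $|\Sigma|\le CT^\nu$. Every set $E\subset[0,T+\xi_{\max}]$ lies in the hereditary set $(E-\Sigma)\cap[0,\infty)$, whose measure is at most $|\Sigma||E|$.

\begin{lemma}\label{lem photons}
There is a number $\rho$ with $T\le\rho^2\le CT^{\nu+1}$ such that every network state $\chi$ satisfies $\|a(\bx)\chi\|\le\rho^k$ for all $k$ and almost every $\bx\in\mathbb R^k$. Moreover, for every interval $E$ and every $K$,
\begin{equation}\label{eq tail}
\|1(N_E>K)\chi\|^2\le e^{\lambda}2^{-K},\qquad\lambda=\min(\rho^2|E|,\,CT^2).
\end{equation}
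\end{lemma}
\begin{proof}
Let $A_1,\dots,A_k$ be hereditary. For $J\subset\{1,\dots,k\}$ let $M_J(\chi)$ be the $L^2$-norm of $a(\bx_J)\chi$ over $\prod_{i\in J}A_i$. A braid does not increase $M_J$. Lemma \ref{lem io} gives
\[
M_J(U_I\chi)\le\sum_{J'\subset J}M_{J\setminus J'}(\chi)\prod_{i\in J'}\kappa|A_i\cap I|^{1/2}.
\]
Initially $M_\emptyset=1$ and all other $M_J$ vanish. By induction, $M_J\le\prod_{i\in J}\sum_I\kappa|A_i\cap I|^{1/2}$, where $I$ runs over the rounds so far. We need at most $CT$ rounds, so Cauchy-Schwarz gives
\[
\int_{A_1\times\dots\times A_k}\|a(\bx)\chi\|^2d\bx\le\prod_{i=1}^kCT\,|A_i\cap[0,T)| .
\]
Take for $A_i$ the hereditary sets generated by small intervals. Lebesgue differentiation gives the pointwise bound with $\rho^2=CT|\Sigma|$. Taking $A_i=[0,\infty)$ bounds the $k$th factorial moment of $N$ by $(CT^2)^k$. By \eqref{eq factorial}, that of $N_E$ is therefore at most $\lambda^k$. Hence $\langle\chi,2^{N_E}\chi\rangle=\sum_k\langle\chi,\binom{N_E}{k}\chi\rangle\le e^\lambda$, which gives \eqref{eq tail}.
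\end{proof}

\section{Convergence theorem with rates}\label{sec convergence}

Let $0<h\le\min(1,\xi_{\min})$ and call $I_n=[nh,(n+1)h)$ a \emph{bin}. As in \cite{BG26}, let $\cK\cong(\mathbb C^2)^{\otimes m}$ be the subspace of $\cF_{[0,h)}$ in which each channel is empty or holds one photon with constant wave function. The \emph{qubit subspace} consists of the vectors that lie in a copy of $\cK$ in every bin.

Let $P_0,P_1,P_2$ project onto no photon, one photon and \emph{at least} two photons in a bin, and write $W_{ij}=P_iWP_j$. We identify $P_0\cK$ with $\mathbb C$ and $P_1\cK$ with $\mathbb C^m$.

\begin{definition}\label{def consistent}
A unitary $R$ on $\cH\otimes\cK$ is \emph{consistent}, with constant $c_0$, if
\begin{align*}
\|R_{00}-1-hG\|&\le c_0h^2,&\|R_{01}+\sqrt h\,L^*S\|&\le c_0h^{3/2},\\
\|R_{10}-\sqrt h\,L\|&\le c_0h^{3/2},&\|R_{11}-S\|&\le c_0h .
\end{align*}
\end{definition}

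Round each line length up to $\xi'=h\lceil\xi/h\rceil$, and let $B'_I$ be the braid map for these lengths. With $R_n$ the copy of $R$ acting on the bin $I_n$, define
\[
\phi_0=v\otimes\Omega,\qquad\phi_{n+1}=B'_{I_n}R_n\phi_n .
\]
These vectors lie in the qubit subspace. For commensurate lengths and $h=\tau2^{-k}$ there is no rounding, and this is the discrete evolution of \cite{BG26}.

\begin{theorem}\label{thm rate}
Let $R$ be consistent.
\begin{enumerate}
\item For arbitrary line lengths,
\[
\sup_{0\le t\le T}\|\psi_t-\phi_{\lfloor t/h\rfloor}\|\le CT^{2d+4}\sqrt h .
\]
\item If the line lengths are multiples of $\tau$ and $\tau/h\in\mathbb N$, then, with $C$ also depending on $\tau$,
\[
\sup_{0\le t\le T}\|\psi_t-\phi_{\lfloor t/h\rfloor}\|\le CT^2\sqrt h .
\]
\item There is a network with one line, of length $1$, such that for all integers $T$ and $1/h$ the distance from $\psi_T$ to the qubit subspace is at least $\frac13\min(1,T^2\sqrt h)$.
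\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec proof rate} for parts 1 and 2, and Example \ref{ex loop} for part 3.
\end{proof}

Part 3 shows that no choice of $R$ improves on part 2. An error $\eps<1/3$ can require $T/h\ge T^5/(9\eps^2)$ steps. Part 1 rests on the following stability estimate, also proved in Section \ref{sec proof rate}.

\begin{proposition}\label{prop lengths}
Increase each line length by at most $h\le1$, and let $\psi'_t$ be the state of the resulting continuous network. Then $\|\psi_t'-\psi_t\|\le CT^{4+3d/2}\sqrt h$ for $t\le T$.
\end{proposition}

\section{Simulation of $SLH$-networks on a quantum computer}\label{sec computer}

Now let $\cH$ be a register of qubits. A unitary \emph{block-encodes} an operator $X$ if its compression to the zero state of some ancilla qubits is $X$. We are given three oracles: the unitary $S$, and block-encodings of $H/\kappa^2$ and $L/\kappa$ with at most $w$ ancillas. Here $L$ is regarded as an operator on $\mathbb C^m\otimes\cH$ by identifying $\cH$ with $|1\rangle\otimes\cH$. A \emph{call} is a controlled use of an oracle or its inverse. A \emph{gate} is a unitary on at most two qubits.

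Our circuits record the field as lists of pairs (bin, channel), with bin numbers written in binary. Consider a basis state of the auxiliary qubits in which these lists are well formed and all other qubits are zero. The decoding map $\mathcal E$ sends it to the Fock vector that has one photon with wave function $h^{-1/2}1_{I_n}$ in channel $i$ for each listed pair $(n,i)$. We extend $\mathcal E$ to an isometry in any way.

\begin{definition}
A circuit $\mathsf W$ \emph{$\eps$-simulates} the network at time $T$ if
\[
\|(1\otimes\mathcal E)\,\mathsf W(v\otimes|0\rangle)-\psi_T\|\le\eps\qquad\text{for all unit vectors }v\in\cH .
\]
\end{definition}

Such a circuit reproduces the joint state of the system, the lines and the emitted light.

\begin{theorem}\label{thm circuit}
Let $T\ge1$, $0<\eps\le1/2$, $\ell=\log_2(T/\eps)$ and $p=\min(\nu+2,5)$. There are circuits, depending on the triple only through the oracles, that $\eps$-simulate the network at time $T$ with either
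\begin{enumerate}
\item $O(T^p\ell^2)$ calls and $(1+w)\,T^p\,\mathrm{poly}(\ell)$ gates, or
\item $O(T^3\ell^2)$ calls and $(1+w)\,T^8\,\mathrm{poly}(\ell)$ gates.
\end{enumerate}
In particular, $p=3$ for commensurate line lengths.
\end{theorem}
\begin{proof}
See Section \ref{sec proof circuit}.
\end{proof}

\begin{theorem}\label{thm lower}
Let $\cH=\mathbb C^2$, $m=1$, $\mathcal C=\{(1,1,1)\}$, $L=1$ and $H=0$, and let $T$ be a sufficiently large integer. Suppose that a circuit produces the reduced state of the system at time $T$ to within trace distance $1/4$, for every $S$ and $v$. Then it makes at least $T^3/20$ calls to $S$.
\end{theorem}
\begin{proof}
See Example \ref{ex dispersive}.
\end{proof}

\begin{remark}
The worst-case number of calls is thus $T^3$ up to logarithmic factors, whereas for Lindblad equations it is linear in $T$. For incommensurate lines we do not know whether a cubic number of gates also suffices. We have not optimised the exponent $2d+4$ in Theorem \ref{thm rate}, or tracked the dependence on $m$ and $\xi_{\min}$.
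\end{remark}

\section{Examples}\label{sec examples}

\begin{example}[Consistent components]\label{ex components}
Bouten and Gough use the one-step unitaries
\[
\prod_je^{\sqrt h(L_j\otimes\sigma^j_+-L_j^*\otimes\sigma^j_-)}\,e^{-ihH}\qquad\text{and}\qquad1\oplus S\oplus1
\]
for the triples $(1,L,H)$ and $(S,0,0)$. The second is plainly consistent. In the first, expansion of $R_{ij}$ for $i,j\le1$ gives only powers $h^{n/2}$ with $n\equiv i-j$ mod $2$, and the leading terms are those of Definition \ref{def consistent}. Multiplying blocks shows that a tensor product of consistent unitaries is consistent for the combined triple. So Theorem \ref{thm rate} covers all networks built from these components.

For a general triple put
\begin{equation}\label{eq V}
V=\exp\begin{pmatrix}-ihH&-\sqrt h\,L^*\\ \sqrt h\,L&0\end{pmatrix}\begin{pmatrix}1&0\\0&S\end{pmatrix}\quad\text{on }\cH\oplus(\mathbb C^m\otimes\cH).
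\end{equation}
Let $R$ be $V$ on states with at most one photon and the identity on the rest. The same expansion shows that $R$ is consistent, with $c_0$ depending only on $\kappa$.
\end{example}

\begin{example}[A driven loop]\label{ex loop}
Take $\cH=\mathbb C$, $m=1$, $\mathcal C=\{(1,1,1)\}$ and the triple $(e^{i\vartheta},1,0)$. Let $\Psi(\alpha)$ be the normalised coherent state of constant amplitude $\alpha$ on an interval of length one. By \eqref{eq ode}, a round of length one sends $\Psi(\alpha)$ to $e^{-i\,\mathrm{Im}(e^{i\vartheta}\alpha)}\Psi(e^{i\vartheta}\alpha+1)$ on the next interval. For integer $T$ it follows that
\begin{equation}\label{eq loop}
\psi_T=\exp\Big(-i\sum_{n=1}^T\mathrm{Im}\,\alpha_n\Big)\Psi(\alpha_T),\qquad\alpha_n=\sum_{j=0}^{n-1}e^{ij\vartheta}.
\end{equation}

For $\vartheta=0$ each of the $1/h$ occupied bins has mean photon number $u=T^2h$. The projection of $\psi_T$ onto the qubit subspace has squared norm $((1+u)e^{-u})^{1/h}$. Now $u-\log(1+u)\ge\frac16\min(u^2,u)$, so this is at most $e^{-y/6}$ with $y=\min(1,T^4h)$. Since $1-e^{-y/6}\ge y/9$, part 3 of Theorem \ref{thm rate} follows.
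\end{example}

\begin{example}[A dispersive qubit in the loop]\label{ex dispersive}
In the network of Theorem \ref{thm lower}, take $v=|+\rangle$ and compare $S=1$ with $S=\mathrm{diag}(1,e^{i\vartheta})$, where $\vartheta=3\pi/T^3$. For $S=1$ the qubit stays in $|+\rangle$. For the other choice, its two basis states become correlated with the field states \eqref{eq loop} for the angles $0$ and $\vartheta$. These have inner product
\[
\exp\Big(-\tfrac12|T-\alpha_T|^2+iT\,\mathrm{Im}\,\alpha_T-i\sum_{n=1}^T\mathrm{Im}\,\alpha_n\Big).
\]
Here $|T-\alpha_T|\le\vartheta T^2/2$ and $\mathrm{Im}\,\alpha_n=\vartheta n(n-1)/2+O(\vartheta^3n^4)$. The phase is therefore $\vartheta T^3(\frac12-\frac16)+O(1/T)$, and the inner product is $-1+O(1/T)$. So the qubit ends within $O(1/T)$ of $|-\rangle$.

The two outputs of the circuit must then be at trace distance at least $\frac12-O(1/T)$. The two oracles differ by at most $\vartheta$ in norm. Replacing the calls one at a time \cite{BBBV97} shows that $n$ calls separate the outputs by at most $n\vartheta$. Hence $n\ge(1-O(1/T))\,T^3/(6\pi)$, which proves Theorem \ref{thm lower}.
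\end{example}

\section{Proof of Theorem \ref{thm rate}}\label{sec proof rate}

The error made in one bin has norm of order $h$, so adding these errors gives no convergence. We follow the inner product of the two states instead, and show that it changes by $O(h^2)$ per step.

\begin{lemma}\label{lem bin}
Let $U=U_{[0,h)}$, let $R$ be consistent, and let $i,j\in\{0,1,2\}$. Then $\|U_{ij}\|,\|R_{ij}\|\le Ch^{|i-j|/2}$. On $\cH\otimes\cK$ we have $\|R_{ij}-U_{ij}\|\le Ch^{(4-i-j)/2}$.
\end{lemma}
\begin{proof}
Expand \eqref{eq ode} to first order in each of $f$ and $\bar g$. We find that $U_{00}=e^{hG}$, and that $U_{10}$ and $U_{01}$ have kernels $e^{(h-x)G}Le^{xG}$ and $-e^{(h-x)G}L^*Se^{xG}$. The block $U_{11}$ is multiplication by $e^{(h-x)G}Se^{xG}$ plus an integral operator on $[0,h)$ with bounded kernel. So $U$ also satisfies the four estimates of Definition \ref{def consistent}, with $S$ acting pointwise and $\mathbb C^m$ embedded as the constant functions. This proves the claims for $i,j\le1$.

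For $W=U$ or $R$, unitarity and $G+G^*=-L^*L$ give
\[
W_{20}^*W_{20}=P_0-W_{00}^*W_{00}-W_{10}^*W_{10}=O(h^2),\qquad W_{21}^*W_{21}\le P_1-W_{11}^*W_{11}=O(h).
\]
The same argument for $W^*$ bounds $W_{02}$ and $W_{12}$. These bounds, with $\|W_{22}\|\le1$, give the remaining claims.
\end{proof}

\begin{lemma}\label{lem two}
Suppose that the line lengths are multiples of $h$. Let $A$ be a hereditary union of bins, at most $D$ of which meet $[0,T]$. Let $\chi$ be the exact or the discrete state after a step, or between the interaction and the braid of a step, up to time $T$. Then
\[
p_1:=\|1(N_A\ge1)\chi\|\le CD\sqrt h,\qquad p_2:=\|1(N_A\ge2)\chi\|\le CD^2h .
\]
\end{lemma}
\begin{proof}
In both evolutions the braid only moves photons forward, so it increases neither $p_1$ nor $p_2$. An interaction in a bin outside $A$ commutes with $N_A$. An interaction in a bin of $A$ conserves the number of photons in the other bins. By Lemma \ref{lem bin}, it increases $p_1$ by at most $C\sqrt h$ and $p_2$ by at most $C(\sqrt h\,p_1+h)$. There are at most $D$ such interactions.
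\end{proof}

\noindent{\bf Line lengths on the mesh.}
Suppose that all lengths are multiples of $h$ and at least $\xi_{\min}$. By Section \ref{sec networks}, each bin up to time $T$ lies in a set $A$ as in Lemma \ref{lem two}, with $D\le CT^d$.

Put $z_n=\langle\psi_{nh},\phi_n\rangle$. In step $n$, write $\psi=\psi_{nh}$, $\phi=\phi_n$, $U=U_{I_n}$ and $R=R_n$. The two braids agree, so
\[
z_{n+1}-z_n=\langle U\psi,(R-U)\phi\rangle .
\]
Lemma \ref{lem two} bounds $\|P_iU\psi\|$ and $\|P_i\phi\|$ by $C(D\sqrt h)^i$. With Lemma \ref{lem bin},
\[
|z_{n+1}-z_n|\le C\sum_{i,j=0}^2h^{(4-i-j)/2}(D\sqrt h)^{i+j}\le CD^4h^2 .
\]
Since $z_0=1$, for $nh\le T$ we obtain
\begin{equation}\label{eq mesh}
\|\psi_{nh}-\phi_n\|^2\le2|1-z_n|\le CD^4Th .
\end{equation}

For any interval $I$ of length at most one, $P_0U_IP_0=e^{|I|G}$ and unitarity give
\begin{equation}\label{eq short}
\|(U_I-1)P_0\|\le C|I|^{1/2},
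\end{equation}
where $P_0$ now projects onto the vacuum of $\cF_I$. Take $I=[nh,t)$ with $t<(n+1)h$. The braid $B_I$ fixes $P_0\psi_{nh}$, so Lemma \ref{lem two} gives
\begin{equation}\label{eq between}
\|\psi_t-\psi_{nh}\|\le C\sqrt h+2\|(1-P_0)\psi_{nh}\|\le CD\sqrt h .
\end{equation}
Apply \eqref{eq mesh} and \eqref{eq between} to the rounded lengths and add the bound of Proposition \ref{prop lengths}. This proves part 1.

\medskip\noindent{\bf Commensurate line lengths.}
Group the bins $I_n$, $n\ge0$, into $\tau/h$ classes according to $n$ mod $\tau/h$. Each class $A$ is hereditary with $D\le CT$, and $N_A$ commutes with the braids. Let $Q$ project onto the vectors with at most one photon in every class, and put $z_n'=\langle\psi_{nh},Q\phi_n\rangle$. Summing the bounds on $p_2^2$ over the classes gives
\[
|z_n-z'_n|\le\|(1-Q)\psi_{nh}\|\,\|(1-Q)\phi_n\|\le C\frac\tau hD^4h^2\le CT^4h .
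\]

Next, $z'_{n+1}-z_n'=\langle U\psi,(QR-UQ)\phi\rangle$. Let $\Pi_0,\Pi_1,\Pi_2$ project onto $0$, $1$ and at least $2$ photons in the class of $I_n$. Then $Q=Q'(\Pi_0+\Pi_1)$, where the projection $Q'$ commutes with $U$, $R$ and the $\Pi_i$. Apart from the factor $Q'$,
\[
\Pi_i(QR-UQ)\Pi_j=\begin{cases}\Pi_i(R-U)\Pi_j&i,j\le1,\\ \Pi_iR\,\Pi_2&i\le1,\ j=2,\\ -\Pi_2U\Pi_j&i=2,\ j\le1,\\ 0&i=j=2.\end{cases}
\]
Decompose according to the conserved number of photons in the other bins of the class. Lemma \ref{lem bin} then bounds each block by $Ch^{(4-i-j)/2}$ on the qubit subspace. The block $i=j=2$ is absent, so now $|z'_{n+1}-z'_n|\le CD^3h^2$. Hence $|1-z_n'|\le CT^4h$, and so $|1-z_n|\le CT^4h$. With \eqref{eq between} this proves part 2. \qed

\begin{proof}[Proof of Proposition \ref{prop lengths}]
We first show that network states are regular under small translations. Fix $0<\eta\le h$. For $k=1,2$ let $\bx'$ be $\bx\in\mathbb R^k$ with $x_1$ replaced by $x_1+\eta$, and put
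\[
\omega_k(\chi)=\Big(\int\|a(\bx')\chi-a(\bx)\chi\|^2d\bx\Big)^{1/2}.
\]
Consider a round $I$ and put $I'=[x_1,x_1+\eta)$. Call $\bx$ exceptional if the closure of $I'$ contains $x_2$, or an endpoint of $I$ or of some $I+\xi$. Network states have all their photons in $[0,T+\xi_{\max}]$. By Lemma \ref{lem photons}, the exceptional points therefore contribute at most $C\sqrt\eta\,\rho^kT^{(k-1)/2}$ to the $L^2$-norms below.

We have $a(\cdot)B_I\chi=B_I\,b_I^{\otimes k}a(\cdot)\chi$. In the first variable, $b_I$ commutes with translation by $\eta$ except at exceptional points. In the second variable it is unitary. So the braid increases $\omega_k$ by at most $C\sqrt\eta\,\rho^kT^{(k-1)/2}$.

At a point that is not exceptional, \eqref{eq io} writes $a(\bx')U_I\chi-a(\bx)U_I\chi$ as
\[
\sum_JU_I^J(\bx')\big(a(\bx'_{J^c})-a(\bx_{J^c})\big)\chi+\sum_J\big(U_I^J(\bx')-U_I^J(\bx)\big)a(\bx_{J^c})\chi .
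\]
In the first sum the terms with $1\in J$ vanish. The term $J=\emptyset$ has $L^2$-norm at most $\omega_k(\chi)$. For $k=2$, the term $J=\{2\}$ has norm at most $\kappa|I|^{1/2}\omega_1(\chi)$.

The second sum vanishes unless $I'\subset I$. In that case the two operators differ only in the order of $U_{I'}$ and one insertion $X\in\{S,L\}$. Since $X$ commutes with the vacuum projection of $\cF_{I'}$, equation \eqref{eq short} gives
\[
\|(XU_{I'}-U_{I'}X)\zeta\|\le C\big(\sqrt\eta\,\|\zeta\|+\|N_{I'}^{1/2}\zeta\|\big).
\]
The factors that act earlier commute with $N_{I'}$. By Lemma \ref{lem photons}, $\|N_{I'}^{1/2}a(\bx_{J^c})\chi\|\le\sqrt\eta\,\rho^{k+1}$. So the second sum has $L^2$-norm at most $C\sqrt\eta\,\rho^{k+1}T^{(k-1)/2}$.

In all, one round increases $\omega_1$ by at most $C\sqrt\eta\,\rho^2$, and $\omega_2$ by at most $C(\omega_1+\sqrt{\eta T}\rho^3)$. There are at most $CT$ rounds and $\rho^2\ge T$. Hence every network state satisfies
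\begin{equation}\label{eq omega}
\omega_1+\omega_2\le CT^{3/2}\rho^3\sqrt\eta .
\end{equation}

Now let $B_I'=\Gamma(b'_I)$ be the braid for the longer lines. Telescoping bounds $\|\psi'_t-\psi_t\|$ by the sum over rounds of $\|(B'_I-B_I)\chi\|$, where $\chi=U_I\psi_{t_0}$ is a state of the original network. On the $n$-photon sector, telescoping the tensor power and using symmetry gives $\|(B_I'-B_I)\chi_n\|\le n\|((b_I'-b_I)\otimes1)\chi_n\|$. That is,
\[
\|(B_I'-B_I)\chi\|\le\|(b_I'-b_I)F\|_{L^2},\qquad F(x)=(N+1)^{1/2}a(x)\chi .
\]
The function $F$ vanishes at the target sites of both braids. So the right side is at most $\sum_{\mathcal C}\|(\theta_\eta-1)(1_IF)\|_{L^2}$, where $\theta_\eta$ is translation by the increase $\eta$ of the line concerned. Each term is at most
\[
\|(\theta_\eta-1)F\|_{L^2}+\sqrt{2\eta}\,\|F\|_\infty\le\omega_1+\omega_2+C\sqrt{\eta T}\rho^2 .
\]
By \eqref{eq omega}, the sum over rounds is at most $CT^{5/2}\rho^3\sqrt h$. Finally $\rho^2\le CT^{d+1}$.
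\end{proof}

\section{Proof of Theorem \ref{thm circuit}}\label{sec proof circuit}

We use two standard facts.
\begin{itemize}
\item[(a)] Let $W$ be unitary, let $P,P'$ be projections, and put $\mathsf A=P'WP$. Then
\[
-P'\,W(1-2P)W^*(1-2P')W\,P=3\mathsf A-4\mathsf A\mathsf A^*\mathsf A .
\]
This is oblivious amplitude amplification \cite{BCCKS15}.
\item[(b)] Suppose that a partial injection $F$ on bit strings, its inverse and its domain are computable by Boolean circuits of size $g$. Then $|x\rangle\mapsto|F(x)\rangle$, set to zero off the domain, has a block-encoding with $O(g)$ gates. One computes $F(x)$ and a validity flag, and erases $x$ with the inverse \cite{Ben73}.
\end{itemize}
With sorting networks \cite{Bat68}, the operations below on lists of $n$ entries have circuits of size $n\,\mathrm{poly}(\ell)$.

\medskip\noindent{\bf Step 1: parameters and registers.}
Divide time into \emph{cells} of length $\delta$, with $T/\delta\in\mathbb N$, and divide each cell into $M$ bins of length $h=\delta/M$. Each cell will have room for $K$ photons. We require
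\begin{equation}\label{eq cell}
\delta\le\xi_{\min},\qquad\kappa^2K\delta\le1/50 .
\end{equation}
Let $C_1$ be a large constant and make one of two choices:
\begin{itemize}
\item[(A)] $K=\lceil C_1\ell\rceil$, with $\delta$ maximal subject to \eqref{eq cell} and $\rho^2\delta\le1$;
\item[(B)] $K=\lceil C_1(T^2+\ell)\rceil$, with $\delta$ maximal subject to \eqref{eq cell}.
\end{itemize}
In both cases the right side of \eqref{eq tail} is at most $C(\eps/T)^{C_1}$ for a cell. In case (B) this holds for every interval. Put $q=\lceil C_1\ell\rceil$, and take the least $M$ with $h\le(\eps/T)^{C_1}$. Then $\log M=O(\ell)$.

Use the unitary $R$ built from \eqref{eq V}. Since $\delta\le\xi_{\min}$, the discrete evolution over a cell consists of two \emph{stages}. The first is the product $X$ of the $M$ interactions, and the second is the braid $B'$ of the cell. Let $\zeta_0=v\otimes\Omega,\zeta_1,\dots,\zeta_{n_*}=\phi_{T/h}$ be the vectors after successive stages, so that $n_*=2T/\delta$.

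Let $\Pi$ project onto the vectors with at most $K$ photons in each cell and at most one in each bin. By Theorem \ref{thm rate} and Proposition \ref{prop lengths}, each $\zeta_i$ is within $CT^{2d+4}\sqrt h$ of a network state. (For the vectors before a braid, apply $B'^*$ to the comparison with the rounded continuous network.) In a network state, \eqref{eq factorial} and Lemma \ref{lem photons} bound the probability of two photons in a given bin by $(\rho^2h)^2$. Summing over the $O(T/\delta)$ cells and $O(T/h)$ bins that can be occupied gives
\begin{equation}\label{eq good}
\|(1-\Pi)\zeta_i\|\le\eps_1:=C\Big(T^{2d+4}\sqrt h+\big(n_*(\eps/T)^{C_1}\big)^{1/2}\Big).
\end{equation}

Each of these cells gets a register, which holds its photons as a sorted list of pairs (bin, channel), padded with blanks to length $K$. Through $\mathcal E$ we identify the span of such lists, tensored with $\cH$, with a subspace that contains every $\Pi\zeta_i$.

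\medskip\noindent{\bf Step 2: the interaction as a linear combination.}
Fix a cell and let $\sigma\subset\{1,\dots,M\}$, $|\sigma|\le K$, be its set of occupied bins. For $C_1$ large, the following four operators are contractions:
\begin{align*}
\text{scatter:}\quad&V_{11}=S+O(h),&\text{absorb:}\quad&\frac{V_{01}}{2\kappa\sqrt h}=-\frac{L^*S}{2\kappa}+O(h),\\
\text{emit:}\quad&\frac{V_{10}}{2\kappa\sqrt h}=\frac{L}{2\kappa}+O(h),&\text{drift:}\quad&\frac{V_{00}-1}{4\kappa^2h}=\frac{G}{4\kappa^2}+O(h).
\end{align*}
Expand $X$ bin by bin. A term is specified by the set $\beta\subset\sigma$ of bins that absorb, and by disjoint sets $\alpha,\gamma$ of empty bins that emit and drift. The bins of $\sigma\setminus\beta$ scatter, and all other bins contribute the identity. The term equals the time-ordered product of the corresponding contractions, multiplied by
\begin{equation}\label{eq weight}
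(2\kappa\sqrt h)^{|\alpha|+|\beta|}(4\kappa^2h)^{|\gamma|}.
\end{equation}
The set of occupied bins afterwards is $\sigma'=(\sigma\setminus\beta)\cup\alpha$.

We describe $\beta$ by the set $\mu\subset\{1,\dots,K\}$ of its positions in the list $\sigma$. Call $(\sigma;\alpha,\mu,\gamma)$ \emph{valid} if $\mu\subset\{1,\dots,|\sigma|\}$, the sets $\sigma,\alpha,\gamma$ are pairwise disjoint, and $|\sigma'|\le K$. Let $\mu'$ be the set of positions of $\alpha$ in $\sigma'$. Then
\[
(\sigma;\alpha,\mu,\gamma)\longmapsto(\sigma';\beta,\mu',\gamma)
\]
is an involution of the valid tuples. Let $Z$ perform this involution and apply the time-ordered product to $\cH$ and the channel labels. Let $Z$ vanish on other tuples. Then $\|Z\|\le1$.

Put $x=16\kappa^2Kh$, $y=1/(4K)$, $z=4\kappa^2h$ and
\[
\Phi=\sum_{\alpha,\mu,\gamma}x^{|\alpha|/2}y^{|\mu|/2}z^{|\gamma|/2}\,|\alpha,\mu,\gamma\rangle ,
\]
where $\alpha,\gamma$ range over all subsets of $\{1,\dots,M\}$ and $\mu$ over all subsets of $\{1,\dots,K\}$. We have $|\mu|=|\beta|$, $|\mu'|=|\alpha|$ and $\sqrt{xy}=2\kappa\sqrt h$. So the coefficients of $|\alpha,\mu,\gamma\rangle$ and $|\beta,\mu',\gamma\rangle$ in $\Phi$ multiply to \eqref{eq weight}. Therefore, on the range of $\Pi$,
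\[
\langle\Phi|Z|\Phi\rangle=\Pi X\Pi .
\]
By \eqref{eq cell},
\[
\|\Phi\|^2=(1+x)^M(1+y)^K(1+z)^M\le e^{0.65}<2 .
\]
With $x,y,z$ doubled, the same product is below $4$. Hence the part $\Phi_q$ of $\Phi$ with $|\alpha|,|\mu|,|\gamma|\le q$ satisfies $\|\Phi-\Phi_q\|^2\le4\cdot2^{-q}$.

\medskip\noindent{\bf Step 3: a circuit for the interaction.}
The vector $\Phi_q$ is a product of three weighted superpositions of subsets of size at most $q$, which we store as sorted lists. For each factor, prepare the size, then a uniform superposition of ranks, and convert the rank to a subset by the combinatorial number system. By (b), this prepares $\Phi_q/\|\Phi_q\|$ with $\mathrm{poly}(\ell)$ gates.

Let $\In$ perform this preparation and then, by (b), convert the tuple to a time-ordered list of at most $K+2q$ events. An event is a triple (bin, type, channel), where the channel is set to $1$ if the bin is empty. Let $\Out$ be the same circuit with the types emit and absorb exchanged.

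Let $\Ops$ run through the event list. For each event it applies a block-encoding of $S$, $-L^*S/2\kappa$, $L/2\kappa$ or $G/4\kappa^2$ to the channel entry and $\cH$, according to the type. Each event has its own ancillas. As products and linear combinations of the oracles \cite{BCCKS15}, these block-encodings take $O(1)$ calls and $O(1+w)$ gates each.

Put $W=\Out^*\,\Ops\,\In$. Its block is $\langle\Phi_q|Z|\Phi_q\rangle/\|\Phi_q\|^2$, except that each of the at most $K+2q$ factors in a term is changed by $O(h)$. One more ancilla multiplies the block by $\|\Phi_q\|^2/2\le1$. On the range of $\Pi$, the resulting block $\mathsf A$ satisfies
\[
\|2\mathsf A-\Pi X\Pi\|\le\eps_2:=C\big(2^{-q/2}+(K+q)h\big).
\]
Apply (a), with $P=P'$ the projection onto zero ancillas. By \eqref{eq good}, both $\zeta_{i-1}$ and $\zeta_i=X\zeta_{i-1}$ are within $\eps_1$ of the range of $\Pi$. Hence
\begin{equation}\label{eq stage}
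\big\|(3\mathsf A-4\mathsf A\mathsf A^*\mathsf A)\Pi\zeta_{i-1}-\Pi\zeta_i\big\|\le C(\eps_1+\eps_2).
\end{equation}
This stage costs $O(K)$ calls and $(1+w)K\,\mathrm{poly}(\ell)$ gates.

\medskip\noindent{\bf Step 4: proof of part 1.}
The braid of a cell permutes photon configurations. It involves the register of that cell and at most $2d$ other registers. By (b), $\Pi B'\Pi$ has a block-encoding with $K\,\mathrm{poly}(\ell)$ gates. By \eqref{eq good}, it obeys an estimate of the form \eqref{eq stage}.

Compose all stages, each with fresh ancillas. The blocks are contractions, so the component of the output with zero ancillas is within $Cn_*(\eps_1+\eps_2)$ of the unit vector $\phi_{T/h}$. The whole output is also a unit vector, so it is within $C\sqrt{n_*(\eps_1+\eps_2)}$ of $\phi_{T/h}$. Now $n_*$ and $K$ are polynomial in $T$ and $C_1\ell$. For $C_1$ large, this error and that of Theorem \ref{thm rate} are therefore both below $\eps/2$.

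Choice (A) gives $n_*=O(T(T^{\nu+1}+\ell))$ and $K=O(\ell)$. Choice (B) gives $n_*=O(TK)$ and $K=O(T^2+\ell)$. The circuit has $O(n_*K)$ calls and $(1+w)n_*K\,\mathrm{poly}(\ell)$ gates. The better of the two choices proves part 1.

\medskip\noindent{\bf Step 5: proof of part 2.}
Take choice (B). Most calls then concern blank entries, and we will skip them. First we modify the circuit so that few calls are active, meaning that their control is on.

Group the cells into $O(T)$ rounds. At the start of each round, record in a fresh qubit whether its cells hold more than $K$ entries in total. If so, switch off all calls in the round. By \eqref{eq tail}, this extra stage has error $O(\eps_1)$, so the estimate of Step 4 persists.

Next, let $\In$ and $\Out$ add the number of non-blank entries of $\sigma,\alpha,\gamma$ to a counter before they form the event list. Let $\Ops$ make calls only for that many events. The block of $W$ is unchanged. Suppose that the cell register has $n$ entries and the ancillas are zero. Then $\In$ and $\Out$ both leave the counter in $[n,n+2q]$. Consequently $\In\,(1-2P)\,\In^*$ and $\Out\,(1-2P)\,\Out^*$ change the counter by at most $2q$. The three passes of $\Ops$ or $\Ops^*$ in (a) thus contain $O(n+q)$ active calls.

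The register of a cell is not touched between the start of its round and its own turn. A round has $O(K)$ cells, so it contains $O(Kq)$ active calls. Along every computational path, the whole circuit $\mathsf W$ therefore has at most
\[
\Delta=O(TKq)=O(T^3\ell^2)
\]
active calls.

We now rearrange the circuit as a transducer \cite{BJY24}. Write $\mathsf W=W_g\mathsf O_cW_{g-1}\cdots\mathsf O_cW_0$, where the $W_i$ contain no calls. Here $\mathsf O$ applies an oracle or its inverse as chosen by a selector register, and $\mathsf O_c$ is $\mathsf O$ controlled on one fixed qubit. Replacing $\mathsf O$ by $u\mathsf O$, for a scalar $u$, turns $\mathsf W$ into a polynomial $\sum_k\mathsf W_ku^k$. We have just shown that $\mathsf W_k(v\otimes|0\rangle)=0$ for $k>\Delta$.

Add an index register whose basis states are \emph{ports} $0,\dots,2\Delta-1$ and \emph{stores} $1,\dots,g$. For $t=0,\dots,2\Delta-1$ perform the following sweep:
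\begin{enumerate}
\item Apply $W_0$ in port $t$.
\item For $i=1,\dots,g$, exchange the components of port $t$ and store $i$ whose control is on, and then apply $W_i$ in port $t$.
\item Apply $\mathsf O$ in all stores at once. This takes $O(1)$ calls.
\end{enumerate}
A component withdrawn at the $i$th call in one sweep is reinserted at the same place in the next sweep, multiplied by $\mathsf O$. So if the stores start empty and port $t$ starts with a vector $f_t$, then port $t$ ends with $\sum_{k\le t}\mathsf W_kf_{t-k}$.

Start with $f_t=(2\Delta)^{-1/2}\,v\otimes|0\rangle$ for all $t$. Every port $t\ge\Delta$ ends with $(2\Delta)^{-1/2}\,\mathsf W(v\otimes|0\rangle)$. Projecting the index register onto the uniform superposition of these ports gives exactly $2^{-1/2}\,\mathsf W(v\otimes|0\rangle)$, and one more ancilla reduces the factor to $1/2$.

Apply (a) once more. This time $P$ requires all auxiliary qubits to be zero, and $P'$ is the projection just described. Then $\mathsf A^*\mathsf A=P/4$, so the output is exactly $\mathsf W(v\otimes|0\rangle)$, with the new registers in a fixed state that we reset. The number of calls is $O(\Delta)$. Each of the $O(\Delta)$ sweeps costs $(1+w)T^5\,\mathrm{poly}(\ell)$ gates. This proves part 2. \qed

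\end{document}
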